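\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bumping}{\textnormal{\textsf{B}}}
\newcommand{\toprob}{\xrightarrow[n\to\infty]{\prob}}
\newcommand{\tolim}{\xrightarrow[n\to\infty]{}}

\title[Bumping routes via two insertions]{Limit shapes of bumping routes \\ via two consecutive insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Romik and \'Sniady on the limit shape of the bumping route created by inserting a fixed number into the Robinson-Schensted tableau of a long sequence of independent uniform random variables. The main difficulty is to locate the last box of the route, which was originally done using representation theory. We do it by computing a single correlation, through a comparison of two consecutive insertions. The only asymptotic results used are the Logan-Shepp-Vershik-Kerov theorem and its classical consequence, Kerov's semicircle law.
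\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent random variables, each with the uniform distribution $U[0,1]$. The \textbf{Robinson-Schensted correspondence} turns $X_1,\dots,X_n$ into two tableaux of a common shape, whose law is the \textbf{Plancherel measure}. Logan and Shepp \cite{loganshepp} and Vershik and Kerov \cite{vershikkerov1, vershikkerov2} found the scaling limit of this shape, and Kerov \cite{kerov} deduced that the place where it next grows obeys the semicircle law. The book \cite{romik} is an introduction to the subject.

This paper concerns a finer result, due to Romik and \'Sniady \cite{bumping}, which describes what happens inside the tableau during one step of the algorithm. We begin with the definitions. The box in column $x$ and row $y$ of a Young diagram is denoted by $(x,y)$, where $x,y\ge1$. A \textbf{tableau} is a Young diagram filled with real numbers that increase along rows and columns. To \textbf{insert} a number $z$ into a tableau $P$, let $z$ enter the first row. A number entering a row replaces the leftmost entry strictly larger than itself, and that entry is \textbf{bumped} into the next row. If there is no larger entry, the number occupies a new box at the end of the row and the procedure stops. We write $P\leftarrow z$ for the result and $N(P,z)$ for the \textbf{new box}.

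The \textbf{bumping route} $\bumping_{P,z}$ consists of the boxes that receive a number during this procedure. They have the form $\big(b_{P,z}(m),m\big)$ with $1\le m\le k_{P,z}$, the last one being $N(P,z)$. Because the columns of $P$ increase, $b_{P,z}(m)$ is nonincreasing in $m$. We are interested in the route when $P$ is one of the random \textbf{insertion tableaux}
\[ T_0=\emptyset, \qquad T_n=T_{n-1}\leftarrow X_n. \]

To describe the limiting curves, put, for $|u|\le2$,
\[
\Omega(u)=\frac2\pi\left(u\arcsin\frac u2+\sqrt{4-u^2}\right), \qquad
F(u)=\frac1{2\pi}\int_{-2}^u\sqrt{4-s^2}\,ds,
\]
and, for $0\le z\le1$,
\[
\gamma(z)=\left(\frac{\Omega(u)+u}2,\ \frac{\Omega(u)-u}2\right), \quad\text{where } u=F^{-1}(z)\in[-2,2].
\]
For $0\le\alpha<1$ define
\[
\big(x_\alpha(t),y_\alpha(t)\big)=\sqrt t\,\gamma(\alpha/t)\quad(\alpha\le t\le1),
\qquad \kappa(\alpha)=y_\alpha(1),
\]
with $x_0(0)=y_0(0)=0$. Since $\Omega'(u)=\frac2\pi\arcsin\frac u2<1$ for $u<2$, and $\Omega(2)=2$, the second coordinate of $\gamma(z)$ is strictly decreasing and vanishes at $z=1$. Hence $y_\alpha$ is an increasing homeomorphism of $[\alpha,1]$ onto $[0,\kappa(\alpha)]$, and the \textbf{limiting bumping route}
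\[ \beta_\alpha(s)=x_\alpha\big(y_\alpha^{-1}(s)\big)\qquad(0\le s\le\kappa(\alpha)) \]
is a well-defined continuous function. Our aim is a simple proof of the following result.

\begin{thm}[Romik-\'Sniady \cite{bumping}]
\label{thm:main}
For all $0\le\alpha<1$ and $\epsilon>0$,
\begin{align}
\prob&\left(\left|\frac{k_{T_{n-1},\alpha}}{\sqrt n}-\kappa(\alpha)\right|>\epsilon\right)\tolim0,
\label{eq:length}\\[3pt]
\prob&\left(\max_{1\le m\le k_{T_{n-1},\alpha}}
\left|\frac{b_{T_{n-1},\alpha}(m)}{\sqrt n}-\beta_\alpha\left(\frac m{\sqrt n}\wedge\kappa(\alpha)\right)\right|>\epsilon\right)\tolim0.
\label{eq:route}
\end{align}
\end{thm}

The theorem answered a question of Moore \cite{moore}. The proof in \cite{bumping} reduces it to the \textbf{asymptotic determinism of RSK insertion} \cite[Theorem~5.1]{jdt}, which says that $N(T_{n-1},z)/\sqrt n$ converges to $\gamma(z)$, and that is where most of the work lies. In \cite[Sections~4--5]{jdt} one inserts a long increasing sequence of additional numbers and proves a law of large numbers for the resulting boxes, using representations of the symmetric group. Marciniak and \'Sniady later expressed the cumulants of insertion thresholds as sums over noncrossing alternating trees \cite{cumulants}, and obtained a more general form of determinism together with results on fluctuations \cite{fluctuations}.

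Like these works, we use the row bumping lemma to turn comparisons of inputs into comparisons of boxes. The new point is that a single additional input suffices, and that no formula for the joint law of several boxes is needed. This is Lemma~\ref{lem:correlation}, from which we derive asymptotic determinism in Section~\ref{sec:two}. The passage to the whole route in Section~\ref{sec:finish} is a shortened form of the sublevel tableau argument of \cite{bumping}. No result of these four papers is assumed.

\section{Preliminary remarks}

The \textbf{content} of a box is $c(x,y)=x-y$. Let $\Lambda_n$ be the shape of $T_n$, and let
\[ c_n=c\big(N(T_{n-1},X_n)\big) \]
be the content of the box by which $\Lambda_n$ differs from $\Lambda_{n-1}$.

We need two elementary properties of insertion. The first is the \textbf{row bumping lemma} \cite[Section~1.1]{fulton}. Suppose that inserting $z$ and then $z'$ creates the boxes $(x,y)$ and then $(x',y')$. The lemma says that $x'>x$ and $y'\le y$ if $z'\ge z$, while $x'\le x$ and $y'>y$ if $z'<z$. In particular,
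\begin{equation}\label{eq:descent}
X_{n+1}<X_n \iff c_{n+1}<c_n.
\end{equation}
The second is that, for a fixed tableau $P$,
\begin{equation}\label{eq:monotone}
z\mapsto c\big(N(P,z)\big)\ \text{ is nondecreasing.}
\end{equation}
Indeed, if $z\le z'$ and $z'$ bumps an entry from a given row, then $z$ bumps the same entry or a smaller one. By induction on the rows, $k_{P,z}\ge k_{P,z'}$. If $P$ has row lengths $\lambda_1\ge\lambda_2\ge\dots$, a new box in row $k$ has content $\lambda_k+1-k$, which decreases with $k$. This proves \eqref{eq:monotone}.

Next we state two classical theorems about the shapes $\Lambda_n$. Draw the box $(x,y)$ as the square $[x-1,x]\times[y-1,y]$. In the coordinates $u=x-y$, $v=x+y$, the part of the quadrant not covered by a diagram $\lambda$ is the region above the graph of a function $v=\omega_\lambda(u)$, called the \textbf{profile} of $\lambda$. For $|u|>2$ put $\Omega(u)=|u|$. Extend $F$ by $0$ to the left of $[-2,2]$ and by $1$ to the right, so that it is the distribution function of the \textbf{semicircle law}.

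\begin{thm}[Logan-Shepp, Vershik-Kerov]
\label{thm:lsvk}
We have
\[ \sup_{u\in\mathbb R}\left|\frac{\omega_{\Lambda_n}(u\sqrt n)}{\sqrt n}-\Omega(u)\right|\toprob0. \]
The lengths of the first row and of the first column of $\Lambda_n$, divided by $\sqrt n$, converge in probability to $2$.
\end{thm}

See \cite{loganshepp, vershikkerov1, vershikkerov2} or \cite[Chapter~1]{romik}.

Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. By the Robinson-Schensted bijection, each possible history $\Lambda_1,\dots,\Lambda_n$ ending at $\lambda$ has probability $f^\lambda/n!$. Thus $(\Lambda_n)$ is a Markov chain, which moves from $\lambda$ to $\lambda\cup\square$ with probability $p_\lambda(\square)=f^{\lambda\cup\square}/\big((n+1)f^\lambda\big)$. The law of $c(\square)$ under $p_\lambda$ is the \textbf{transition measure} of $\lambda$.

\begin{thm}[Kerov \cite{kerov}]
\label{thm:kerov}
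The transition measure of $\Lambda_n$, scaled by $1/\sqrt n$, converges in probability to the semicircle law. That is, for every $u\in\mathbb R$,
\begin{equation}\label{eq:kerov}
\prob\big(c_{n+1}\le u\sqrt n\ \big|\ \Lambda_1,\dots,\Lambda_n\big)\toprob F(u).
\end{equation}
\end{thm}

This theorem involves only the shapes, and says nothing about which input produces which box. Although we only need its statement, we recall why it follows from Theorem~\ref{thm:lsvk}; see also \cite[Sections~1.1 and~4.1.2]{sodin}. In the form given to it by Kerov, the hook length formula reads
\[
\sum_{\square\text{ addable}}\frac{p_\lambda(\square)}{w-c(\square)}
=\frac1w\prod_{\square\in\lambda}\left(1-\frac1{(w-c(\square))^2}\right)^{-1}.
\]
Take $\lambda=\Lambda_n$ and $w=\zeta\sqrt n$, where $\operatorname{Im}\zeta>0$. The logarithm of the product is $\frac1n\sum_{\square\in\Lambda_n}(\zeta-c(\square)/\sqrt n)^{-2}+O(1/n)$, a Riemann sum over the scaled diagram. By Theorem~\ref{thm:lsvk}, the Cauchy transform of the scaled transition measure therefore converges in probability to
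\[
\frac1\zeta\exp\int_{-2}^2\frac{\Omega(u)-|u|}{2(\zeta-u)^2}\,du=\frac{\zeta-\sqrt{\zeta^2-4}}2,
\]
which is the Cauchy transform of the semicircle law.

\section{Two insertions and asymptotic determinism}
\label{sec:two}

The following lemma is the main step. It says that the last input can be recovered, up to a small error, from the box that it created.

\begin{lem}
\label{lem:correlation}
Let $Y_n=F(c_n/\sqrt n)$. Then $\E\big[(X_n-Y_n)^2\big]\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $S,S'$ be independent random variables with the semicircle law. Note that $F(S)$ is uniform on $[0,1]$. Taking expectations in \eqref{eq:kerov} shows that $c_{n+1}/\sqrt n$, and hence also $c_n/\sqrt n$, converges in distribution to $S$. In particular, $\E[Y_n^2]\to\E[F(S)^2]=\frac13$. Since $c_n$ is determined by $\Lambda_1,\dots,\Lambda_n$, we also get from \eqref{eq:kerov} that
\[
\prob\big(c_n\le u\sqrt n,\ c_{n+1}\le u'\sqrt n\big)\tolim F(u)F(u')\qquad(u,u'\in\mathbb R).
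\]
So $(c_n,c_{n+1})/\sqrt n$ converges in distribution to $(S,S')$.

The variable $X_{n+1}$ is uniform and independent of $(X_n,Y_n)$. Using this fact and then \eqref{eq:descent}, we obtain
\begin{equation}\label{eq:key}
\E[Y_nX_n]=\E\big[Y_n1_{\{X_{n+1}<X_n\}}\big]=\E\big[F(c_n/\sqrt n)\,1_{\{c_{n+1}<c_n\}}\big].
\end{equation}
The function $(u,u')\mapsto F(u)1_{\{u'<u\}}$ is bounded and is continuous off the diagonal, and $\prob(S=S')=0$. Hence the right-hand side of \eqref{eq:key} tends to $\E\big[F(S)1_{\{S'<S\}}\big]=\E[F(S)^2]=\frac13$. Therefore
\[
\E\big[(X_n-Y_n)^2\big]\tolim\frac13-\frac23+\frac13=0. \qedhere
\]
\end{proof}

Monotonicity allows us to replace the random input by a fixed one. This gives the asymptotic determinism theorem of \cite{jdt}.

\begin{thm}
\label{thm:determinism}
For every $z\in[0,1]$,
\[ \frac{N(T_{n-1},z)}{\sqrt n}\toprob\gamma(z). \]
\end{thm}

\begin{proof}
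Define a random function $g_n:[0,1]\to[0,1]$ by
\[ g_n(w)=F\left(\frac{c\big(N(T_{n-1},w)\big)}{\sqrt n}\right). \]
It is nondecreasing by \eqref{eq:monotone}, it is independent of $X_n$, and $g_n(X_n)=Y_n$. For $w$ between $z$ and $g_n(z)$, monotonicity gives $|g_n(w)-w|\ge|g_n(z)-w|$. Squaring and integrating over these $w$, we find that
\[
\frac13\,\E\big[|g_n(z)-z|^3\big]\le\E\int_0^1\big(g_n(w)-w\big)^2\,dw=\E\big[(Y_n-X_n)^2\big].
\]
By Lemma~\ref{lem:correlation}, $g_n(z)\to z$ in probability.

Write $N(T_{n-1},z)=(\xi_n,\eta_n)$ and $U_n=(\xi_n-\eta_n)/\sqrt n$. The point of $[-2,2]$ nearest to $U_n$ is $F^{-1}(g_n(z))$. Its distance from $U_n$ tends to $0$ in probability, by the statement on the first row and column in Theorem~\ref{thm:lsvk}. As $F^{-1}$ is continuous on $[0,1]$, it follows that $U_n\to F^{-1}(z)$ in probability.

Finally, the corner $(\xi_n-1,\eta_n-1)$ of the new box lies on the profile of $\Lambda_{n-1}$, which means that $\xi_n+\eta_n-2=\omega_{\Lambda_{n-1}}(\xi_n-\eta_n)$. Theorem~\ref{thm:lsvk} now gives $(\xi_n+\eta_n)/\sqrt n\to\Omega(F^{-1}(z))$ in probability. Adding and subtracting the two limits proves the claim.
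\end{proof}

\section{Finishing the proof}
\label{sec:finish}

Following \cite{bumping}, we apply Theorem~\ref{thm:determinism} to \textbf{sublevel tableaux}. Let $P^{(t)}$ be the tableau formed by the entries of $P$ that are at most $t$. Fix $0\le\alpha<1$ and put
\[ N_n(t)=N\big(T_{n-1}^{(t)},\alpha\big)\qquad(\alpha\le t\le1). \]
To find the law of this box we use the standard observation that large inputs do not affect small entries, which is used in the same way in \cite{marciniak}.

\begin{lem}
\label{lem:sublevel}
For every $t\in[\alpha,1]$, the box $N_n(t)$ lies on the route $\bumping_{T_{n-1},\alpha}$, and
\[ \frac{N_n(t)}{\sqrt n}\toprob\big(x_\alpha(t),y_\alpha(t)\big). \]
\end{lem}

\begin{proof}
Each row of $P^{(t)}$ is an initial segment of the corresponding row of $P$. So the insertions of a number $z\le t$ into $P^{(t)}$ and into $P$ agree until the former reaches its last step. In that step both put the same number into the same box, and any number that the latter moves afterwards exceeds $t$. Hence $N(P^{(t)},z)$ lies on $\bumping_{P,z}$, which proves the first claim. We also see that $(P\leftarrow z)^{(t)}=P^{(t)}\leftarrow z$. For $z>t$ only numbers exceeding $t$ are moved, so $(P\leftarrow z)^{(t)}=P^{(t)}$.

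It follows that $T_{n-1}^{(t)}$ is obtained by inserting, in their original order, those of $X_1,\dots,X_{n-1}$ that are at most $t$. Let $Z_n$ be their number, and suppose that $t>0$. Given $Z_n=\ell$, these inputs divided by $t$ are independent with law $U[0,1]$, so $N_n(t)$ has the law of $N(T_\ell,\alpha/t)$. By the law of large numbers, $Z_n/n\to t$ in probability, and in particular $Z_n\to\infty$. Theorem~\ref{thm:determinism} therefore yields
\[
\frac{N_n(t)}{\sqrt n}=\sqrt{\frac{Z_n+1}n}\cdot\frac{N_n(t)}{\sqrt{Z_n+1}}\toprob\sqrt t\,\gamma(\alpha/t).
\]
In the remaining case $t=\alpha=0$ we have $N_n(0)=(1,1)$ almost surely, and the limit is $(0,0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Abbreviate $b=b_{T_{n-1},\alpha}$ and $k=k_{T_{n-1},\alpha}$. Since $N_n(1)=(b(k),k)$, Lemma~\ref{lem:sublevel} with $t=1$ gives \eqref{eq:length}.

The function $h(s)=\beta_\alpha(s\wedge\kappa(\alpha))$ is uniformly continuous on $[0,\infty)$. Choose a positive integer $r$ so large that $\delta=\kappa(\alpha)/r$ is at most $\epsilon/2$, and that $|h(s)-h(s')|\le\epsilon/2$ whenever $|s-s'|\le2\delta$. For $0\le i\le r$ let $t_i=y_\alpha^{-1}(i\delta)$, so that $x_\alpha(t_i)=h(i\delta)$. By Lemma~\ref{lem:sublevel} we can write $N_n(t_i)=(b(m_i),m_i)$, and with probability tending to $1$,
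\begin{equation}\label{eq:grid}
\left|\frac{m_i}{\sqrt n}-i\delta\right|\le\delta
\quad\text{and}\quad
\left|\frac{b(m_i)}{\sqrt n}-h(i\delta)\right|\le\delta
\qquad(0\le i\le r).
\end{equation}
Here $m_r=k$ because $t_r=1$. Also $m_0=1$, because $t_0=\alpha$ and no entry of $T_{n-1}^{(\alpha)}$ exceeds $\alpha$.

Assume \eqref{eq:grid}, let $1\le m\le k$, and choose $i<r$ with $m_i\le m\le m_{i+1}$. Then $m/\sqrt n$ lies in $[(i-1)\delta,(i+2)\delta]$, so it is within $2\delta$ of both $i\delta$ and $(i+1)\delta$. Consequently both $b(m_i)/\sqrt n$ and $b(m_{i+1})/\sqrt n$ are within $\delta+\epsilon/2\le\epsilon$ of $h(m/\sqrt n)$. The same is then true of $b(m)/\sqrt n$, which lies between them since $b$ is monotone. This proves \eqref{eq:route}.
\end{proof}

\end{document}
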